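\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\title{Kaluza-Klein Reductions of Super-integrable Systems\\ in $n$ Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fordy gave two examples in which a maximally super-integrable system in 3 degrees of freedom remains so after Kaluza-Klein reduction by a linear integral. We treat any analytic, maximally super-integrable system in $n$ degrees of freedom, with any non-null linear integral $I$. At {\em every} level $I=b$, the reduced system has {\em exactly} $2n-2-\delta$ independent integrals rational in momenta, where $\delta$ is read off from the Jordan form of $\{\cdot,I\}$ on the original integrals. When the Kaluza-Klein field is trivial, we prove that $\delta=1$ and that the reduced system is always maximally super-integrable, with polynomial integrals. For geodesic flows of constant curvature we find all polynomial integrals of all these reductions. They are restrictions of the original ones, except at the zero level of a trivial field, which is where Fordy found isometries appearing as square roots of quadratic integrals.
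\end{abstract}

\section{Introduction}

We start by recalling the reduction. Let
\be\label{H-gen}
H=\frac12\sum_{i,j=1}^n g^{ij}(p_i-A_i)(p_j-A_j)+h
\ee
be a Hamiltonian, with a metric of any signature, and let $I$ be a first integral which is linear in momenta. The leading part of $I$ is a Killing vector $K$, which we assume is not null. After a point transformation and a gauge transformation we have $I=P_n$, with the conjugate coordinate $t=Q^n$ absent from $H$. Completing squares, with $m=n-1$,
\be\label{H-kk}
H=\frac12\sum_{i,j=1}^m \bar g^{ij}(P_i-a_iP_n-B_i)(P_j-a_jP_n-B_j)+\frac12\,U\,(P_n-\beta)^2+W,
\ee
where all coefficients depend only on $Q=(Q^1,\dots,Q^m)$, the matrix $\bar g^{ij}$ is nonsingular and $U=1/g(K,K)$. Setting $P_n=b$ gives the {\em Kaluza-Klein reduction} $H_b$, which is of the form (\ref{H-gen}) in $m$ degrees of freedom. For a natural Hamiltonian we have $B_i=\beta=0$, and the vector potential of $H_b$ is $b\,a$, where $a=\sum a_i\,dQ^i$.

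In \cite{F} Fordy reduced two maximally super-integrable systems on a $3-$dimensional space of constant curvature and found that both reductions were again maximally super-integrable. He also noticed that two of the three isometries of each reduced metric only appear as square roots of {\em quadratic} integrals. Further examples were given by Fordy and Huang \cite{FH1,FH2,FH3}, and reductions of the anisotropic oscillator had been found earlier by Rodr\'{\i}guez, Tempesta and Winternitz \cite{RTW}. In all the examples of \cite{F,FH1,FH2} the vector potential can be gauged away, and the reduced integrals are found case by case.

There are general results on the survival of integrability under proper, and especially compact, group actions (see \cite{Z,Fe1,Fe2,CJRX}). In our problem the flow of $I$ need not be periodic, and we require integrals of a given algebraic type. We also wish to know whether the reduced system can have {\em new} integrals, perhaps only for special values of $b$. This last question has been answered for free motion on the base of the Hopf fibrations: Dearricott and Nikolayevsky \cite{DN} lift every Killing tensor of $\mathbb{C}P^k$ and $\mathbb{H}P^k$ to the sphere (for $\mathbb{C}P^k$, see also \cite{ST,E}).

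In this paper we determine the number of independent rational integrals of $H_b$, for every maximally super-integrable $H$, every $I$ and every $b$ (Theorem \ref{thm-count}). This gives a necessary and sufficient condition for maximal super-integrability, with rational integrals, to survive. We then show that the condition {\em always} holds when the Kaluza-Klein field is trivial, and that the integrals can then be chosen polynomial (Theorem \ref{thm-trivial}). These results are stated in Section \ref{sec-frame} and proved in Section \ref{sec-proofs}, using an estimate derived in Section \ref{sec-count}. In Section \ref{sec-cc} we find all polynomial integrals of the reductions of a constant curvature metric, which explains the square roots of \cite{F}. Section \ref{sec-ex} contains two examples.

We close the introduction by fixing some terminology (see \cite{MPW} for background). Our considerations are local, on a connected domain, and $H$ and $I$ are real and {\em analytic}. A function is called {\em polynomial} if it is polynomial in momenta, with analytic coefficients, and {\em rational} if it is a quotient of two such functions. Integrals are allowed to be complex, since we can take real and imaginary parts. The {\em rank} of a family of functions is the largest number of its members which are functionally independent. A system in $n$ degrees of freedom is {\em maximally super-integrable} if its polynomial integrals have rank $2n-1$.

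\section{The General Framework}\label{sec-frame}

\subsection{The Level Sets of the Linear Integral}

Let $\Sigma_b$ be the level set $I=b$, which has dimension $2n-1$. We use coordinates $(Q,t,v)$ on $\Sigma_b$, where $v^i=\pa H/\pa P_i$. These velocities are related to $P_1,\dots,P_m$ by an invertible affine map. The flow of $H$ on $\Sigma_b$ is given by the vector field
\be\label{D}
D=\sum_i v^i\pa_{Q^i}+\Big(c-\sum_i a_iv^i\Big)\pa_t+\sum_i\Gamma^i(Q,v)\,\pa_{v^i},\qquad c=U(b-\beta),
\ee
where each $\Gamma^i$ is at most quadratic in $v$. The integrals of $H_b$ are just the integrals of $D$ which are independent of $t$. If an integral of $H$ commutes with $I$, we call its restriction to $\Sigma_b$ its {\em reduction}.

We say that the Kaluza-Klein field is {\em trivial} if $da=0$ and $\beta$ is constant. For a natural Hamiltonian this means that $K$ is hypersurface orthogonal or, equivalently, that the vector potential of $H_b$ can be gauged away for all $b$. When the field is trivial, we call $b=\beta$ the {\em exceptional level}. Otherwise no level is exceptional. Thus, on a level which is not exceptional, the pair $(da,c)$ is non-zero on an open dense set.

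\subsection{The Action of the Linear Integral}

Let $\cI$ be the Poisson algebra of all polynomial integrals of $H$. The operator
$$
T=\{\,\cdot\,,I\}=\pa_t
$$
acts on $\cI$ without raising the degree. The integrals of degree at most $d$ form a finite dimensional space (this is well known, and also follows from Lemma \ref{lem-dim}). Hence
$$
\cI=\bigoplus_{\lambda\in\Lambda}\cI^\lambda ,
$$
where $\Lambda$ is the set of eigenvalues of $T$ and the generalised eigenspace $\cI^\lambda$ consists of integrals of the form $e^{\lambda t}\times(\mbox{polynomial in }t)$. By an {\em eigenfunction} we mean a non-zero element $e^{\lambda t}\varphi$ of $\cI$, with $\pa_t\varphi=0$. The set $\Lambda$ is closed under addition and complex conjugation. The operator $T$ was used in this way, in 2 degrees of freedom, by Matveev and Shevchishin \cite{MS}.

Let $N$ be the nilpotent part of $T$, equal to $T-\lambda$ on $\cI^\lambda$. Both the product and the Poisson bracket map $\cI^\lambda\times\cI^\mu$ into $\cI^{\lambda+\mu}$, so $N$ is a derivation of both operations. We define
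\be\label{delta}
\delta=r+\varepsilon,\qquad r=\dim_{\mathbb Q}\,{\rm span}_{\mathbb Q}\,\Lambda,\qquad
\varepsilon=\begin{cases}0&\mbox{if }N=0,\\ 1&\mbox{if }N\neq0.\end{cases}
\ee
We shall see in Section \ref{sec-calc} that $\delta$ is finite and can be calculated from any given set of $2n-1$ independent integrals.

\begin{theorem}\label{thm-count}
Let $H$ be maximally super-integrable, with $n\geq 2$. Then $\delta\geq1$ and, for every $b$:
\begin{enumerate}
\item[(i)] The rational integrals of $H_b$ have rank exactly $2n-2-\delta$.
\item[(ii)] This rank is attained by the reductions of quotients $F/G$ of eigenfunctions with equal eigenvalues. Every rational integral of $H_b$ is an algebraic function of these.
\item[(iii)] If $\Lambda=-\Lambda$, this rank is attained by the reductions of polynomial integrals.
\end{enumerate}
\end{theorem}

The largest possible rank for $H_b$ is $2m-1=2n-3$. It is therefore reached if and only if $\delta=1$, which means that {\em $T$ is either nilpotent, or diagonalisable with commensurable eigenvalues}. The answer does not depend upon $b$.

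\begin{rem}[Polynomial Integrals]
When $\delta=1$, the eigenvalues are all real or all imaginary, and $\Lambda=-\Lambda$ unless the non-zero eigenvalues are real and of one sign. Apart from that case, $H_b$ is maximally super-integrable in the polynomial sense if and only if $\delta=1$. In that one case we only obtain $2n-3$ rational integrals, and we do not know whether it occurs. It does not occur under the hypotheses of Theorems \ref{thm-trivial} or \ref{thm-cc}.
\end{rem}

\begin{theorem}\label{thm-trivial}
Let $H$ be maximally super-integrable, with trivial Kaluza-Klein field. Then $\delta=1$ and $\Lambda=-\Lambda$, so $H_b$ is maximally super-integrable for every $b$.

Furthermore, choose $t$ so that $a=0$. If $e^{\lambda t}\varphi$ is any eigenfunction, then the restriction of $\varphi$ to the exceptional level is an integral of $H_\beta$, whose square is the reduction of a polynomial integral of $H$.
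\end{theorem}

No assumption is made here about the curvature, the potential, the degrees of the integrals or the periodicity of $K$. Since $H_b$ is again of the form (\ref{H-gen}), the theorems can be applied repeatedly.

\section{Counting Integrals on a Level Set}\label{sec-count}

The main tool is a bound, {\em linear} in the degree, on the order to which a polynomial integral of $D$ can vanish. Such an integral is only defined on $\Sigma_b$, and need not extend to an integral of $H$. This section does not assume super-integrability.

\subsection{A Flat Model}

\begin{lemma}\label{lem-flat}
Consider either of the following situations.
\begin{enumerate}
\item[(i)] $G(x,w)$ is a polynomial in all variables, homogeneous of degree $d$ in $w$, with $w\cdot\pa_xG=0$.
\item[(ii)] $G(q,\tau,v)$ is a polynomial in all variables, homogeneous of degree $d$ in $v$, with
\be\label{model}
\big(v\cdot\pa_q+\omega(q,v)\,\pa_\tau\big)G=0,
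\ee
where $\omega\neq0$ is a constant skew form. In this case put $x=(q,\tau)$ and $w=(v,\omega(q,v))$.
\end{enumerate}
Then $G$ is a homogeneous polynomial of degree $d$ in the components of the bivector $(1,x)\wedge(0,w)$. In particular, it has degree at most $2d$ in the variables $x$.
\end{lemma}

\begin{proof}
Part (i) is classical, but the same argument gives both parts. Take complex vectors $X=(X_0,X')$ and $Y=(Y_0,Y')$. In case (i) let $Z$ be the space of all pairs $(X,Y)$. In case (ii) let $Z$ be the irreducible quadric $\Omega(X,Y)=0$, where
\be\label{Omega}
\Omega(X,Y)=X_0Y_\tau-X_\tau Y_0-\omega(X_q,Y_q).
\ee
The group $SL(2)$ acts on $Z$ by taking linear combinations of $X$ and $Y$. For $X_0\neq0$, define $F(X,Y)$ to be the value of $G$ at
$$
x=X'/X_0,\qquad w=X_0Y'-Y_0X'.
$$
In case (ii), the equation $\Omega=0$ says precisely that this $w$ has the form $(v,\omega(q,v))$. The action of $SL(2)$ fixes $w$ and moves $x$ along the line $x+sw$, on which $G$ is constant. Hence $F$ is an invariant rational function on $Z$, homogeneous of degree $2d$.

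By its definition $F=N_1/X_0^k$, for some $k\geq1$ and some polynomial $N_1$. Applying $(X,Y)\mapsto(Y,-X)$, we also have $F=N_2/Y_0^k$. In case (i) it follows at once that $F$ is a polynomial. In case (ii), $Y_0^kN_1-X_0^kN_2$ is a multiple of $\Omega$. Since $\omega\neq0$, the equations $\Omega=X_0=Y_0=0$ define a set of codimension 3, so the homogeneous polynomials $\Omega,X_0^k,Y_0^k$ form a regular sequence. Therefore $N_1$ lies in the ideal $(\Omega,X_0^k)$, and again $F$ is the restriction to $Z$ of a polynomial.

We may take this polynomial to be homogeneous and, by averaging over $SU(2)$, invariant under $SL(2)$. By the first fundamental theorem of invariant theory \cite{W}, it is a polynomial of degree $d$ in the components of $X\wedge Y$. Now put $X=(1,x)$ and $Y=(0,w)$.
\end{proof}

The description of Killing tensors of the sphere as $SL(2)$ invariants is also used in \cite{DN}. Part (ii) is false for $\omega=0$, since any function of $\tau$ then satisfies (\ref{model}). This failure is the origin of the exceptional level.

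\subsection{The Order of Vanishing}

To deal with rational integrals, we consider polynomials $\Phi$ on $\Sigma_b$ which satisfy
\be\label{darboux}
D\Phi=\kappa\,\Phi,\qquad\mbox{with $\kappa$ a polynomial of degree at most 1 in $v$.}
\ee
For geodesic flows, these are the relative Killing tensors studied in \cite{K}.

\begin{lemma}\label{lem-zero}
Let $\Phi\neq0$ be a solution of (\ref{darboux}), of degree at most $d$ in $v$, with the coefficients of $\Phi$ and $\kappa$ analytic at $(Q_0,t_0)$. Suppose either that $\Phi$ is independent of $t$, or that $(da,c)\neq0$ at $Q_0$. Then $\Phi$ vanishes to order at most $3d$ at each point $(Q_0,t_0,v_0)$.
\end{lemma}

\begin{proof}
Take $(Q_0,t_0)=(0,0)$. By adding a quadratic polynomial in $Q$ to $t$, we can arrange that $-\sum a_iv^i=\omega(Q,v)$, up to terms of second order in $Q$, where the skew form $\omega$ is a non-zero multiple of $da(0)$.

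As in the nilpotent approximation of sub-Riemannian geometry, we give $Q$ weight $1$ and $t$ weight $2$. We give $v$ weight $-1$. The operator
$$
D_0=v\cdot\pa_Q+\big(\omega(Q,v)+c(0)\big)\pa_t
$$
has weight $-2$, while every term in the Taylor series of $D-D_0$ and of $\kappa$ has weight at least $-1$. The Taylor series of $\Phi$ only contains weights $\geq-d$, and its component $G\neq0$ of lowest weight is a polynomial satisfying $D_0G=0$. There are three cases.
\begin{itemize}
\item If $\Phi$ is independent of $t$, then Lemma \ref{lem-flat}(i) applies to each part of $G$ which is homogeneous in $v$.
\item If $\omega\neq0$, then the part of $G$ of highest degree in $v$ satisfies (\ref{model}), so Lemma \ref{lem-flat}(ii) applies to it.
\item If $\omega=0$ and $c(0)\neq0$, then $u^dG(Q,t,c(0)v/u)$ is a polynomial, homogeneous of degree $d$ in $(v,u)$, which is annihilated by $v\cdot\pa_Q+u\,\pa_t$. Lemma \ref{lem-flat}(i) applies to it.
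\end{itemize}
In each case, the Taylor series of $\Phi$ in $(Q,t)$ has a non-zero coefficient of order at most $2d$. This coefficient is a polynomial in $v$ of degree at most $d$, so it vanishes to order at most $d$ at $v_0$.
\end{proof}

\subsection{Algebraic and Functional Independence}

The next two results hold in each of the following three settings:
\begin{enumerate}
\item[(a)] functions on $\Sigma_b$, when $b$ is not exceptional;
\item[(b)] functions on $\Sigma_b$ which are independent of $t$, for any $b$;
\item[(c)] functions on the whole phase space, with $D$ the Hamiltonian vector field of $H$.
\end{enumerate}
Setting (c) is just setting (b) for the Hamiltonian $H+\frac12p_s^2$, with a new coordinate $s$ and linear integral $p_s$. We allow the coefficients of polynomials to be meromorphic.

\begin{lemma}\label{lem-dim}
Let $V$ be a vector space of solutions of (\ref{darboux}), with a fixed $\kappa$ and of degree at most $d$. Let $\Delta\neq0$ be a solution with the same $\kappa$. If the integrals $\Phi/\Delta$, for $\Phi\in V$, have rank at most $\rho$, then
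$$
\dim V\leq\binom{3d+\rho}{\rho}.
$$
\end{lemma}

\begin{proof}
We may assume that $V$ is finite dimensional and that the rank equals $\rho$. Choose independent quotients $R_1,\dots,R_\rho$. At a generic point $z$, all our coefficients are analytic, $\Delta\neq0$, the differentials $dR_i$ are independent and Lemma \ref{lem-zero} applies. In a complex neighbourhood of $z$, each $\Phi/\Delta$ is an analytic function of $R_1,\dots,R_\rho$. Such a function has $\binom{3d+\rho}{\rho}$ Taylor coefficients of order at most $3d$. If $\dim V$ were larger, some $\Phi\neq0$ would vanish at $z$ to order greater than $3d$.
\end{proof}

\begin{cor}\label{cor-alg}
In each of these settings, rational integrals are functionally independent if and only if they are algebraically independent.
\end{cor}

\begin{proof}
Functional independence clearly implies algebraic independence. Conversely, let $R_1,\dots,R_k$ be algebraically independent, with rank $\rho$. Write $R_j=\Phi_j/\Delta$, where $\Delta,\Phi_1,\dots,\Phi_k$ have no common factor as polynomials over the field of meromorphic coefficients. Let $e$ bound their degrees. Since $\Delta\,D\Phi_j=\Phi_j\,D\Delta$ for all $j$, the polynomial $\Delta$ divides $D\Delta$. As $D$ raises the degree by at most 1, all of $\Delta,\Phi_1,\dots,\Phi_k$ satisfy (\ref{darboux}), with the same $\kappa$. The homogeneous polynomials of degree $L$ in these $k+1$ functions satisfy (\ref{darboux}) with $L\kappa$, so Lemma \ref{lem-dim} gives
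$$
\binom{L+k}{k}\leq\binom{3eL+\rho}{\rho}\quad\mbox{for all }L.
$$
Letting $L\to\infty$, we obtain $k\leq\rho$.
\end{proof}

Matveev \cite{M} used a comparison of dimensions to prove that any polynomial integral of a maximally super-integrable geodesic flow is algebraically dependent upon $2n-1$ independent ones. The above proof uses his idea. What we need in addition is that it works on each individual level set, and this is provided by Lemma \ref{lem-zero}.

\section{The Integrals of the Reduced System}\label{sec-proofs}

We now assume that $H$ is maximally super-integrable. If $\delta$ were zero, all integrals would be annihilated by two independent vector fields (those of $H$ and $I$), so would have rank at most $2n-2$. Hence $\delta\geq1$.

Fix $b$ and put $J=I-b$. We repeatedly use two elementary facts.

First, if $F\in\cI$ vanishes on $\Sigma_b$, then $F=JG$, where $G\in\cI$ has lower degree and $TF=J\,TG$. By repeated division, {\em each $\lambda\in\Lambda$ has an eigenfunction which is not identically zero on $\Sigma_b$}.

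Secondly, if $\lambda_1,\dots,\lambda_k$ are linearly independent over $\mathbb Q$, then $t,e^{\lambda_1t},\dots,e^{\lambda_kt}$ are algebraically independent over the field of functions which do not depend on $t$. This is because the functions $t^je^{\lambda t}$ are linearly independent. Together with Corollary \ref{cor-alg}, it shows that $r\leq 2n-1$.

\subsection{The Integrals which Reduce}\label{sec-lower}

\begin{lemma}\label{lem-lower}
For every $b$, the reductions of the quotients $F/G$, where $F$ and $G$ are eigenfunctions with equal eigenvalues and $G\not\equiv0$ on $\Sigma_b$, have rank $\rho\geq2n-2-\delta$.
\end{lemma}

\begin{proof}
We first count the quotients before restricting them. This step is an instance of Rosenlicht's count of the rational invariants of an algebraic group \cite{R}, but is easily done directly.

The algebra $\cI$ has transcendence degree $2n-1$. Let $\cE=\ker N$ be the subalgebra spanned by the eigenfunctions. If $\varepsilon=1$, choose $F$ with $NF\neq0$ and $N^2F=0$, and put $s=F/NF$, so that $Ns=1$. If $N^{j+1}G=0$, then $G-s^jN^jG/j!$ is annihilated by $N^j$. By induction, every element of $\cI$ is a polynomial in $s$, with coefficients in $\cE[1/NF]$. Hence, in either case, $\cE$ has transcendence degree at least $2n-1-\varepsilon$.

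Choose eigenfunctions $F_1,\dots,F_r$, whose eigenvalues form a basis of ${\rm span}_{\mathbb Q}\Lambda$. Every eigenfunction has a power which is a Laurent monomial in the $F_j$, multiplied by a quotient of eigenfunctions with equal eigenvalues. There are therefore $k=2n-1-\delta$ algebraically independent quotients (we may assume $k\geq1$). Taking a common denominator, we write them as $G_1/G_0,\dots,G_k/G_0$, where all $G_j$ have eigenvalue $\mu$ and degree at most $e$.

Let $\cE^\lambda_d$ be the space of integrals of degree at most $d$ with $TF=\lambda F$. The monomials of degree $L$ in $G_0,\dots,G_k$ show that
$$
\dim\cE^{L\mu}_{eL}\geq\binom{L+k}{k}.
$$
On the other hand, the kernel of the restriction of $\cE^\lambda_d$ to $\Sigma_b$ is $J\cE^\lambda_{d-1}$, so
$$
\dim\cE^\lambda_d=\sum_{j=0}^d\dim\big(\cE^\lambda_j|_{\Sigma_b}\big)\leq(d+1)\dim\big(\cE^\lambda_d|_{\Sigma_b}\big).
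$$
The restrictions have the form $e^{\lambda t}\varphi$, where $\varphi$ is independent of $t$ and satisfies (\ref{darboux}) with $\kappa=-\lambda\,Dt$. Quotients of these $\varphi$ have rank at most $\rho$, so Lemma \ref{lem-dim}, in setting (b), gives
$$
\binom{L+k}{k}\leq(eL+1)\binom{3eL+\rho}{\rho}\quad\mbox{for all }L.
$$
Hence $\rho\geq k-1$.
\end{proof}

Suppose that $\Lambda=-\Lambda$. For each such quotient $F/G$, choose an eigenfunction $G'$, with the opposite eigenvalue, which is not identically zero on $\Sigma_b$. Then $F/G=(FG')/(GG')$, where both $FG'$ and $GG'$ commute with $I$. In this case, therefore, the reductions of {\em polynomial} integrals already have rank at least $2n-2-\delta$.

\subsection{The Case of a Trivial Field}

\begin{proof}[Proof of Theorem \ref{thm-trivial}]
Since $da=0$, we can add a function of $Q$ to $t$, to make $a=0$. With $J=I-\beta$, we then have
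$$
H=H_\beta(Q,P)+\tfrac12\,U(Q)\,J^2 .
$$
This is invariant under the canonical involution
$$
\iota:\ (t,J)\mapsto(-t,-J),
$$
which acts on $\cI$ (whose elements are defined for all $t$) and anti-commutes with $T$. Hence $\iota\,\cI^\lambda=\cI^{-\lambda}$ and $\iota N=-N\iota$. In particular, $\Lambda=-\Lambda$.

On the level $J=0$ we have $\dot t=0$. If $F=e^{\lambda t}\varphi$ is an eigenfunction, then $f=\varphi|_{J=0}$ is therefore an integral of $H_\beta$. The product $F\cdot\iota F$ commutes with $I$ and reduces to $f^2$. (In 2 degrees of freedom, this product is used in \cite{DMPS}.)

By Section \ref{sec-lower}, it remains to prove that $\delta=1$. Suppose that $\delta\geq2$, so that $r\geq1$. Fix an eigenfunction $F_1$, with eigenvalue $\lambda_1\neq0$, which is not identically zero on $J=0$. We define an operator $\xi\neq0$ on $\cI$, as follows. If $r=1$, then $\xi=N$. If $r\geq2$, then $\xi$ acts on $\cI^\lambda$ as multiplication by $\ell(\lambda)$, where $\ell$ is a non-zero $\mathbb Q$-linear form on ${\rm span}_{\mathbb Q}\Lambda$, with $\ell(\lambda_1)=0$. In both cases $\xi$ is a derivation of the product and of the Poisson bracket, and
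\be\label{xi}
\xi T=T\xi,\qquad \xi\iota=-\iota\xi,\qquad \xi H=\xi J=\xi F_1=0 .
\ee

We now realise $\xi$ as a vector field. Take a point with $t=J=0$ and $\pa H/\pa P_1\neq0$, and let $S$ be a small, $\iota$-invariant piece of the hypersurface $Q^1=\mbox{const}$ through it. Coordinates on $S$ are
$$
E=H,\quad t,\quad J,\quad y=(Q^2,\dots,Q^m,P_2,\dots,P_m).
$$
Since $S$ is transverse to the flow, an integral is determined by its restriction to $S$, and independent integrals remain independent. On each energy level of $S$, the symplectic form restricts to the canonical one in $(t,J,y)$. The Poisson bracket of two integrals is therefore their canonical bracket in these variables, with $E$ as a parameter.

Choose independent $G_1,\dots,G_{2n-1}\in\cI$. The equations $\Xi G_i=\xi G_i$ define a meromorphic vector field $\Xi$ on $S$. By Corollary \ref{cor-alg}, any $F\in\cI$ is algebraic over the $G_i$. Applying the two derivations to its minimal equation, we find $\Xi F=\xi F$. Since the differentials of integrals span the cotangent space at generic points of $S$, the field $\Xi$ preserves the bracket and inherits the properties (\ref{xi}). Thus
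$$
\Xi=\alpha\,\pa_t+\sum_j\gamma^j\,\pa_{y^j},
$$
where $\alpha$ and $\gamma^j$ are independent of $t$, and each $\gamma^j$ is {\em odd} in $J$. Write $F_1=e^{\lambda_1t}\varphi_1(E,J,y)$ on $S$. Applying $\Xi$ to $F_1$ and to the relation $\{t,y^j\}=0$, we obtain
\be\label{key}
\lambda_1\alpha=-\sum_j\gamma^j\,\frac{\pa_{y^j}\varphi_1}{\varphi_1},\qquad\qquad \pa_J\gamma^j=-\{\alpha,y^j\}.
\ee
The last bracket only involves derivatives of $\alpha$ with respect to $y$.

Near a generic point of $J=0$ we have $\varphi_1\neq0$, and $\alpha,\gamma^j$ have Laurent series in $J$, with coefficients analytic in $(E,y)$. Suppose that the $\gamma^j$ are not all zero, and let $J^k$ be the lowest power which occurs in them. The first of (\ref{key}) gives $\alpha=O(J^k)$, and then the second gives $\pa_J\gamma^j=O(J^k)$ for all $j$. However, $k$ is odd, hence non-zero, so some $\pa_J\gamma^j$ contains $J^{k-1}$. This is impossible, so all $\gamma^j$ vanish, and then so does $\alpha$. Hence $\xi=0$, which is a contradiction.
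\end{proof}

\subsection{The Absence of Further Integrals}

We must first check that Jordan blocks cannot disappear on a special level.

\begin{lemma}\label{lem-jordan}
If $r\geq1$ and $\varepsilon=1$, then for every $b$ there exists $G\in\cI$ with $NG\not\equiv0$ on $\Sigma_b$.
\end{lemma}

\begin{proof}
With $J=I-b$, let $k$ be the largest integer such that $N\cI\subset J^k\cI$, and write $N=J^kN'$. Choose an eigenfunction $F$, with eigenvalue $\lambda\neq0$, which is not identically zero on $\Sigma_b$. Since $NF=0$ and $\{F,J\}=\lambda F$, we have, for all $G\in\cI$,
$$
J^kN'\{F,G\}=\{F,J^kN'G\}=J^k\{F,N'G\}+k\lambda J^{k-1}F\,N'G .
$$
If $k\geq1$, it follows that every $N'G$ vanishes on $\Sigma_b$, contrary to the choice of $k$. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Let $R_1,\dots,R_\nu$ be independent rational integrals of $H_b$, defined on any open subset of our domain. We claim that $\nu\leq2n-2-\delta$. When $\delta=1$, this is the trivial bound $\nu\leq2m-1$. When $\delta\geq2$, we have $r\geq1$ and, by Theorem \ref{thm-trivial}, the level $b$ is not exceptional.

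In the latter case, choose eigenfunctions which restrict to non-zero functions $e^{\lambda_jt}\varphi_j$ on $\Sigma_b$, with $\lambda_1,\dots,\lambda_r$ linearly independent over $\mathbb Q$. If $\varepsilon=1$, Lemma \ref{lem-jordan} gives some $G\in\cI^\lambda$, whose restriction to $\Sigma_b$ is $e^{\lambda t}$ times a polynomial in $t$ of degree $l\geq1$. Then $N^{l-1}G/N^lG$ restricts to $t+\psi$, with $\pa_t\psi=0$. The functions
$$
R_1,\dots,R_\nu,\qquad e^{\lambda_1t}\varphi_1,\dots,e^{\lambda_rt}\varphi_r,\qquad t+\psi\quad(\mbox{if }\varepsilon=1)
$$
are $\nu+\delta$ algebraically independent rational integrals of $D$. By Corollary \ref{cor-alg}, in setting (a), they are functionally independent. Since $D$ is a non-zero vector field on a space of dimension $2n-1$, we have $\nu+\delta\leq2n-2$, as claimed.

Together with Section \ref{sec-lower}, this proves (i), (iii) and the first statement of (ii). The second statement of (ii) then follows from Corollary \ref{cor-alg}, in setting (b).
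\end{proof}

\subsection{Calculating $\delta$}\label{sec-calc}

We do not need to know the whole of $\cI$. Take any $2n-1$ independent polynomial integrals and bracket them repeatedly with $I$, to obtain a finite dimensional, $T$-invariant space $\mathcal V$. {\em Then $r$ and $\varepsilon$ can be calculated from the matrix of $T$ on $\mathcal V$.}

To see this, consider the field generated by the rational functions which are independent of $t$, by the $e^{\lambda t}$ with $\lambda$ an eigenvalue on $\mathcal V$, and also by $t$ if $N\neq0$ on $\mathcal V$. This field contains $\mathcal V$ so, by Corollary \ref{cor-alg}, all of $\cI$ is algebraic over it. In particular, this is true of $e^{\lambda t}$ for each $\lambda\in\Lambda$. If $\varepsilon=1$, it is also true of $t$, since the function $s=F/NF$ of Lemma \ref{lem-lower} can be chosen with $F\in\cI^\lambda$, and then has the form $t+\psi$. The algebraic independence of $t$ and the exponentials now shows that $\mathcal V$ and $\cI$ give the same $r$ and $\varepsilon$.

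\section{Constant Curvature Metrics and their Isometries}\label{sec-cc}

Now let $H$ be the kinetic energy of a metric of constant curvature, of any signature, with $n\geq3$. We realise the space in $\mathbb R^{n+1}$, as a central quadric or (in the flat case) as an affine hyperplane. Isometries act linearly, so $K$ is given by a traceless matrix $\mathsf A$, whose non-zero eigenvalues occur in pairs $\pm\mu$. The bivector $X\wedge\dot X$ is constant along geodesics, and its components $L_{ij}=X_i\dot X_j-X_j\dot X_i$ span the Noether constants. They have rank $2n-1$, and every polynomial integral is a polynomial in them \cite{T}.

In particular, $I=\Omega(X,\dot X)$ for some skew form $\Omega$. The $1-$form dual to $K$ is the restriction of $\theta=\Omega(X,dX)$, and $\theta\wedge d\theta$ is a non-zero multiple of the contraction of $\Omega\wedge\Omega$ with $X$. Hence {\em the Kaluza-Klein field is trivial if and only if $\Omega\wedge\Omega=0$}.

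\begin{theorem}\label{thm-cc}
For a constant curvature metric, with any non-null Killing vector:
\begin{enumerate}
\item[(i)] We have $\Lambda=-\Lambda$. The number $r$ is the dimension of the rational span of the eigenvalues of $\mathsf A$, and $\varepsilon=0$ if and only if $\mathsf A$ is diagonalisable over $\mathbb C$.
\item[(ii)] Suppose that $b\neq0$ or that the field is non-trivial. Then every polynomial integral of $H_b$, of degree $d$, is the restriction to $\Sigma_b$ of a polynomial of degree $d$ in the Noether constants. If $b\neq0$, or if $\mathsf A$ is diagonalisable, this polynomial can be chosen to commute with $I$.
\item[(iii)] Suppose that $b=0$ and that the field is trivial. Then the reduced metric has the same constant curvature. If $\mathsf A$ is diagonalisable, its Noether constants have a (complex) basis consisting of $\frac12(n-1)(n-2)$ reductions of Noether constants and $n-1$ square roots of reductions of quadratic integrals. These square roots are not themselves reductions of polynomial integrals.
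\end{enumerate}
\end{theorem}

\begin{proof}
(i) On the Noether constants, $T$ is given by the action of $\mathsf A$ on skew forms. Its eigenvalues are the sums $\mu_i+\mu_j$, $i\neq j$, of eigenvalues of $\mathsf A$. These are symmetric about $0$ and, since $n+1\geq3$, have the same rational span as the $\mu_i$. This representation of $\mathbf{sl}(n+1)$ is faithful and preserves the Jordan decomposition. Since the Noether constants generate $\cI$, the result follows.

(ii) Let $f(Q,P)$ be an integral of $H_b$, of degree $d$. If $b\neq0$, then
$$
F=(P_n/b)^d\,f(Q,\,bP/P_n)
$$
is a homogeneous polynomial which commutes with $I$ and reduces to $f$. It is an integral of $H$, since rescaling the momenta only reparameterises the geodesics.

Now let $b=0$ and $\Omega\wedge\Omega\neq0$. We may assume that $f$ is homogeneous. It defines a function on the pairs $(X,\dot X)$ with $\Omega(X,\dot X)=0$, which is constant along geodesics. At a point $X^*$ of our domain we have $\Omega(X^*,\cdot)\neq0$, since $K\neq0$. We can therefore choose linear coordinates in which $X^*=(1,0,\dots,0)$ and $\Omega$ has the form (\ref{Omega}), with $\omega\neq0$. Put
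$$
x=(q,\tau)=X'/X_0,\qquad w=X_0\dot X'-\dot X_0X',\qquad\mbox{so that}\quad X\wedge\dot X=(1,x)\wedge(0,w).
$$
Along a geodesic, $w$ is constant and $\dot x=w/X_0^2$. The condition $I=0$ says that $w=(v,\omega(q,v))$. Thus $f$ becomes a solution $G(q,\tau,v)$ of (\ref{model}), analytic near $(q,\tau)=0$ and homogeneous of degree $d$ in $v$.

Equation (\ref{model}) is homogeneous for the weights used in Lemma \ref{lem-zero}, so each weighted component of the Taylor series of $G$ is a polynomial solution. By Lemma \ref{lem-flat}(ii), only finitely many components are non-zero, and $G$ is the restriction of a polynomial $F$ of degree $d$ in the $L_{ij}$. If $\mathsf A$ is diagonalisable, then $N=0$. Since $F|_{\Sigma_0}$ is independent of $t$, we can then replace $F$ by its component in $\cI^0$, which commutes with $I$.

(iii) Choose $t$ so that $a=0$. Since $\dot t=0$ on $\Sigma_0$, the hypersurface $t=0$ is totally geodesic. It is therefore a hyperplane section and has the same constant curvature. Its induced metric is the reduced metric.

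If $\mathsf A$ is diagonalisable, it is a rotation or boost in a single plane. There are then complex linear coordinates $X_+,X_-,X_1,\dots,X_{n-1}$, with $TX_\pm=\pm\mu X_\pm$ and $TX_i=0$, where $\mu\neq0$ and $I$ is a multiple of $L_{+-}$. The norm of $K$ is proportional to $X_+X_-$, so this is non-zero. The ratio $X_+/X_-$ is constant along all geodesics with $I=0$, so is a function of $t$. After rescaling, we have $X_\pm=e^{\pm\mu t}R$, with $TR=0$. On $\Sigma_0$,
\be\label{roots}
L_{\pm i}=e^{\pm\mu t}K_i,\qquad K_i=R\dot X_i-X_i\dot R,\qquad\mbox{so}\qquad K_i^2=L_{+i}\,L_{-i}.
\ee
Since $(R,X_1,\dots,X_{n-1})$ are linear coordinates on the hyperplane $t=0$, the $L_{ij}$ and $K_i$, with $1\leq i,j\leq n-1$, span its Noether constants. The $L_{ij}$ and the products $L_{+i}L_{-i}$ commute with $I$. If $K_i$ were the reduction of a polynomial integral, it would be the reduction of its linear part. But the only Noether constants which commute with $I$ are combinations of $I$ and the $L_{ij}$.
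\end{proof}

\begin{rem}[Quotients of Spheres]
On a sphere, $\mathsf A$ is always diagonalisable. Hence every local Killing tensor of the quotient lifts to an invariant Killing tensor of the sphere if and only if $K$ is not a rotation in a single plane. This includes all weighted projective spaces. The case of equal weights is the lifting theorem for $\mathbb{C}P^k$ in \cite{DN}, which was proved there by a different method.
\end{rem}

\section{Two Examples}\label{sec-ex}

\subsection{The Reductions of $q_1^2(p_1^2-p_2^2-p_3^2)$}

This is the kinetic energy used in \cite{F}, with isometry algebra $\mathbf{so}(1,3)$. In the notation of that paper, it contains
$$
e_1=p_2,\quad e_2=p_3,\quad h_1=-2(q_1p_1+q_2p_2+q_3p_3),\quad h_2=2(q_2p_3-q_3p_2),
$$
together with two further elements $f_1,f_2$. The Killing vectors of $h_1$, $h_2$ and $e_1$ are hypersurface orthogonal. By Theorem \ref{thm-trivial}, {\em any} maximally super-integrable potential which is invariant under one of these gives a maximally super-integrable reduction. The two systems of \cite{F} are of this type.

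With $n=3$, Theorem \ref{thm-cc}(iii) gives one reduced Noether constant and two square roots, just as was found in \cite{F}. The products in (\ref{roots}) are $e_1f_1$ and $e_2f_2$ when $I=h_1$, and are $e_1^2+e_2^2$ and $f_1^2+\frac14f_2^2$ when $I=h_2$.

Every other non-zero element of $\mathbf{so}(1,3)$ is conjugate either to a multiple of one of $h_1,h_2,e_1$, or to $I=\mu_1h_1+\mu_2h_2$, with $\mu_1\mu_2\neq0$. In the latter case
$$
\{e_1\pm ie_2,I\}=2(\mu_1\pm i\mu_2)(e_1\pm ie_2),
$$
so $\delta=2$. The reduced geodesic system is integrable, with integrals $H_b$ and the reduction of $h_1$. However, for no value of $b$ does it have a third independent rational integral, of any degree.

\subsection{A Reduction with Non-trivial Field}

On the sphere $S^3\subset\mathbb C^2$, with $z_1=e^{i\theta_1}\sin x$ and $z_2=e^{i\theta_2}\cos x$, take
$$
H=\frac12\left(p_x^2+\frac{p_1^2}{\sin^2x}+\frac{p_2^2}{\cos^2x}\right),\qquad I=kp_1+lp_2,\qquad k>l>0 .
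$$
The geodesics of the corresponding quotients were studied in \cite{GUW}. With $Q^1=x$, $Q^2=l\theta_1-k\theta_2$ and $t=\theta_1/k$, we find
$$
H_b=\frac12\left(P_1^2+\frac{(lP_2+b/k)^2}{\sin^2x}+\frac{k^2P_2^2}{\cos^2x}\right).
$$
The magnetic field has strength $2klb\,(k^2\sin^2x+l^2\cos^2x)^{-3/2}$, which is non-constant for $b\neq0$. If $k/l$ is irrational, then $\delta=2$, so every rational integral is an algebraic function of $H_b$ and $P_2$.

Now let $k$ and $l$ be coprime integers. The Noether constants are spanned by $p_1$, $p_2$,
$$
Y_1=z_1\dot z_2-z_2\dot z_1,\qquad Y_2=\bar z_1\dot z_2-z_2\dot{\bar z}_1,
$$
and their complex conjugates. The eigenvalues of $Y_1$ and $Y_2$ are $i(k+l)$ and $-i(k-l)$, and
$$
|Y_1|^2=2H-(p_1+p_2)^2,\qquad |Y_2|^2=2H-(p_1-p_2)^2 .
$$
With $s=\gcd(k+l,k-l)$, each monomial which commutes with $I$ is therefore a polynomial in $H,p_1,p_2$, multiplied by a power of
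$$
F=Y_1^{(k-l)/s}\,Y_2^{(k+l)/s}
$$
or of $\bar F$. The reduction of $F$ is non-zero and is proportional to $e^{-2iQ^2/s}$, so it is independent of $H_b$ and $P_2$. By Theorem \ref{thm-cc}(ii), the reductions of $H,p_1,p_2,F,\bar F$ generate {\em all} polynomial integrals of $H_b$, and the least degree of a third independent one is exactly $2k/s$. This is $k$ when $k$ and $l$ are both odd, and is $2k$ otherwise. Taking $l=1$ with $k$ odd, or $l=k-1$, we obtain every degree from 3 upwards.

\end{document}
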